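# Classical Simulation of Lossy Gaussian Boson Sampling on Fixed Interferometers

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gaussian boson sampling (GBS) reaches high multiphoton rates with weakly pumped squeezed sources, but it is not known how much photon loss its computational hardness can tolerate. Recent polynomial-time simulations at constant loss hold on average over Haar-random interferometers, and so do not apply to any specified circuit. Here we give a deterministic criterion on the covariance matrix under which the output can be sampled classically in polynomial time, with inverse-polynomial total variation error. The criterion allows any fixed loss rate, however small, and a number of detected photons proportional to the number of modes, provided the mean photon number per mode is below a constant. It covers explicit Fourier and logarithmic-depth butterfly networks, scattershot sampling with perfect heralds, and random networks with unequal or empty inputs. The algorithm is rejection sampling from thermal light.

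## Introduction:

Boson sampling asks for samples of the photon counts at the output of a linear interferometer [1]. Its scattershot [2] and Gaussian [3] variants use down-conversion sources much more efficiently than the original protocol. Zhong *et al.* [4] demonstrated GBS with up to five photons and distinguished their data from thermal light. They left open where photon loss turns the problem from quantum to classical.

For an arbitrary interferometer, replacing the input by classical light works when fewer than about the square root of the input photons survive [5,6]. Lim has recently gone beyond that regime [7]. A second approach, due to Kalai and Kindler [8], discards the high-order interference terms that noise suppresses [9]. Related heuristic samplers match low-order marginals [10].

The second approach has now reached constant loss. Go and Jeong [11] and Lim [12] gave polynomial-time samplers for single-photon inputs, and Ref. [12] also treats GBS at fixed squeezing. These guarantees are probabilistic statements about a Haar-random interferometer. For thermal loss, Angrisani and Mhiri [13] obtained polynomial time for Haar-random networks and quasi-polynomial time under a flatness assumption.

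A designer can still hope to escape by choosing a structured circuit, because the cancellations used in a Haar average need not occur in a Fourier or Hadamard network. We show that at weak pumping this hope fails for every flat network. To our knowledge, this is the first polynomial-time simulation for these explicit networks at arbitrarily small constant pure loss. The work is theoretical and reports no experimental or numerical data.

## Realization of the sampler:

Consider a zero-mean Gaussian state of $m$ modes after the interferometer and all losses. Let $P(n)$ be its photon-count distribution, and put

$$N_{jk}=\langle a_k^\dagger a_j\rangle,\qquad M_{jk}=\langle a_ja_k\rangle,\qquad \Sigma=\begin{pmatrix}N&M\\ \bar M&\bar N\end{pmatrix},\qquad \mu_j=N_{jj}.$$

Each mode carries two indices of $\Sigma$. For a vector $w\in\mathbb C^m$, let $\hat w=\mathrm{diag}(w,w)$. Let $V$ be the doubled diagonal matrix with entries $\sqrt{\mu_j(1+\mu_j)}$, and define the normalized correlation matrix

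$$A=V^{-1/2}(\Sigma-\hat\mu)V^{-1/2}.$$

It is Hermitian and has zero diagonal.

Our reference distribution is independent thermal light with the same means:

$$Q(n)=\prod_j(1-c_j)c_j^{n_j},\qquad c_j=\frac{\mu_j}{1+\mu_j}.$$

The orthonormal polynomials of one factor are the Meixner polynomials $\varphi_a$, given by

$$\sum_{a\ge0}\varphi_a(n)\,x^a=\frac{(1-x/\sqrt c)^n}{(1-x\sqrt c)^{n+1}}.\tag{1}$$

Expand

$$G(w)=\det(I+\hat wA)^{-1/2}=\sum_\ell G_\ell w^\ell=\sum_dG_d(w),$$

where $G_d$ is homogeneous of degree $d$. Lemma 1 below shows that the likelihood ratio is

$$L(n)=\frac{P(n)}{Q(n)}=\sum_dL_d(n),\qquad L_d(n)=\sum_{|\ell|=d}G_\ell\prod_j\varphi_{\ell_j}(n_j).\tag{2}$$

Expansions of this type are classical for multivariate gamma laws [14]. With $p_k(w)=\mathrm{tr}(\hat wA)^k$, we have $\ln G=\sum_{k\ge2}(-1)^kp_k/2k$, and therefore

$$d\,G_d=\frac12\sum_{k=2}^d(-1)^kp_k\,G_{d-k},\qquad G_0=1.\tag{3}$$

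We keep the orders up to $D=O(\ln m)$. These still contain $m^{O(\ln m)}$ terms, so we estimate their sum by evaluating $G_{\le D}=\sum_{d\le D}G_d$ at random points, in the spirit of randomized permanent estimators [15]. The sampler has two further parameters, $T$ and $B$, both polynomial in $m$.

1. Draw $n$ from $Q$.
2. Draw independent complex numbers $\xi_j$ with $\mathbb E\,\xi_j^a=\varphi_a(n_j)$ for $1\le a\le D$, as specified in Section A.5. Compute $G_{\le D}(\xi)$ from Eq. (3), using $O(Dm^3)$ operations.
3. Let $\tilde L$ be the average of $\mathrm{Re}\,G_{\le D}(\xi)$ over $T$ repetitions of step 2, clipped to $[0,B]$.
4. Output $n$ with probability $\tilde L/B$. Otherwise return to step 1.

## Results of the simulation:

For a set $S$ of modes, let $A_S$ be the corresponding $2|S|\times2|S|$ principal submatrix. We write $\|\cdot\|$ for the operator norm of a matrix and $\|\cdot\|_F$ for its Frobenius norm.

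**Theorem.** *For all $\rho<1$, $\theta>0$ and $\Lambda\ge1$ there is $\nu>0$ with the following property. Suppose that a zero-mean Gaussian state satisfies:*

1. *Contraction: $\|A\|\le\Lambda$, and $\|Au\|\le\rho\|u\|$ for every $u$ supported on at most $\theta m$ modes.*
2. *Flatness: $\sum_{a,b}|A_{ab}|^6\le\Lambda/m$, and $\|A_S\|_F^2\le\Lambda(|S|+\ln m)^2/m$ for every $S$.*
3. *Weak pumping: $(\ln m)^4/m\le\mu_j\le\nu$ for every $j$.*

*Then, for every fixed $\gamma>0$ and all large $m$, the sampler uses polynomially many arithmetic operations in $m$ and its output is within total variation distance $m^{-\gamma}$ of $P$.*

Conditions 1 and 2 follow from two bounds that are easy to check: $\|A\|\le\rho$ and $\max|A_{ab}|^2=O(1/m)$. Threshold detection and further loss at the detectors are classical post-processing, so they are also covered.

In the corollaries, $\eta_0<1$ is an arbitrary constant. A unitary matrix is called *flat* if all its entries have modulus $O(m^{-1/2})$. "Simulable" refers to the conclusion of the theorem. The constant $\nu$ depends only on $\eta_0$ and the flatness constant.

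**Corollary 1 (single-mode squeezers).** *Send equally squeezed vacua into all inputs of an interferometer $U$ with transmission $\eta\le\eta_0$. If $UU^T$ is flat and $(\ln m)^4/m\le\eta\sinh^2r\le\nu$, the output is simulable.*

*Proof.* Here $N=\mu I$ with $\mu=\eta\sinh^2r$, and $M=\eta\sinh r\cosh r\,UU^T$. Hence $A$ has entries $O(m^{-1/2})$, and

$$\|A\|^2=\frac{\eta+\mu}{1+\mu}\le\eta_0+\nu.$$

Take $\rho^2=(1+\eta_0)/2$ and $\nu\le(1-\eta_0)/2$. ∎

One example is the Fourier network with quadratic input phases, $U_{jx}=m^{-1/2}e^{2\pi i(jx+x^2)/m}$ with $m$ odd. The entries of $UU^T$ are normalized Gauss sums of modulus $m^{-1/2}$. Another is the butterfly network of depth $q=\log_2m$,

$$U=\big[H\,\mathrm{diag}(1,e^{i\pi/4})\big]^{\otimes q},$$

where $H$ is the $2\times2$ Hadamard matrix.

**Corollary 2 (two-mode squeezers).** *Send the two arms of $m/2$ equal two-mode squeezed vacua through interferometers $U_1$ and $U_2$, with transmissions $\eta_1\le1$ and $\eta_2\le\eta_0$. If $U_1U_2^T$ is flat and both $\mu_i=\eta_i\sinh^2r$ lie in $[(\ln m)^4/m,\nu]$, the output is simulable.*

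*Proof.* The matrix $N$ is diagonal. The nonzero blocks of $M$ are $\sqrt{\eta_1\eta_2}\sinh r\cosh r\,U_1U_2^T$ and its transpose. Thus $A$ has entries $O(m^{-1/2})$, and

$$\|A\|^4=\prod_{i=1,2}\frac{\eta_i+\mu_i}{1+\mu_i}\le\eta_0+\nu.\qquad∎$$

The choice $U_1=I$, $\eta_1=1$ is scattershot boson sampling with perfect heralds. It is therefore simulable on every Fourier or complex Hadamard interferometer.

**Corollary 3 (unequal squeezers).** *Fix $\beta>0$. Let the squeezing parameters $r_j\ge0$ have maximum $r$ and satisfy $\sum_j\sinh^2r_j\ge\beta m\sinh^2r$. There is $r_0(\eta_0,\beta)>0$ such that, if $r\le r_0$, $\eta\le\eta_0$ and $\eta\sinh^2r\ge(\ln m)^5/m$, the output of a Haar-random interferometer is simulable with probability $1-O(1/m)$.*

The proofs of the theorem and of Corollary 3 are in Appendix A. The main step is the bound

$$\|L_d\|_{L^2(Q)}\le m^{C}\left(\frac{1+\rho}{2}\right)^d\qquad(d\le\delta m),\tag{4}$$

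which holds for each individual circuit. The trace $p_k$ in Eq. (3) sums interference cycles of length $k$. Two-cycles are bounded with the constant $\rho^2$, and long cycles decay as $\rho^k$. Flatness makes the cycles of intermediate length negligible at high order. This last estimate takes the place of the Haar average.

## Discussion:

For equal squeezing and uniform loss, $Q$ is the thermal hypothesis used for validation in Ref. [4]. Ruling out that hypothesis is thus weak evidence of hardness at large scale. Under our conditions, an efficiently computed reweighting of the thermal samples reproduces the whole quantum distribution.

The theorem also applies to heralded Fock-state inputs. In the scattershot setting, the herald pattern has the same distribution under $P$ and $Q$. We may fix this pattern and redraw only the signal arm in step 1. The error bound (9) below is an average over $Q$. By Markov's inequality, the conditional output has error $O(m^{-\gamma/2})$ outside a set of herald patterns of probability $O(m^{-\gamma/2})$.

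The result has three limitations. First, $\nu$ is small and the degree of the polynomial grows as the loss decreases, so we claim no practical simulation of an existing device. Second, for Haar-random networks Ref. [12] allows stronger squeezing than we do. Our gain is that the interferometer is fixed. Third, some delocalization is needed for this algorithm. For $U=I$ at fixed squeezing, $P$ and $Q$ are asymptotically singular, although that case is easy for other reasons.

## Conclusion:

Weakly pumped GBS on a flat interferometer can be sampled classically in polynomial time at every constant loss rate, even when a linear number of photons is detected. In this regime the quantum-to-classical transition asked about in Ref. [4] can occur only at vanishing loss. A GBS device that stays hard under constant loss must violate one of the three conditions of the theorem. Whether stronger pumping or localized interference can achieve this remains open.

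## Appendix A. Supplementary materials

### A.1 Conventions

We may assume $\rho\ge1/2$ and $\nu\le1/8$, so that $c_j\le1/9$. Constants $C$ and $c$ do not depend on $m$ and may change from line to line. For an index $a$ of $A$, the symbol $w_a$ means the variable of its mode.

For a polynomial $f=\sum f_\ell w^\ell$, put $\|f\|^2=\sum|f_\ell|^2$. This equals $\mathbb E|f(w)|^2$ for $w$ uniform on the torus $|w_1|=\dots=|w_m|=1$. By orthonormality, $\|L_d\|_{L^2(Q)}=\|G_d\|$.

We use three standard facts about the torus.

* **Hypercontractivity** [16]. If $f$ is a homogeneous polynomial of degree $d$ in $w$ and $q\ge2$, then $\|f\|_{L^q}\le(q/2)^{d/2}\|f\|$.
* **Poincaré inequality.** $\mathbb E|F-\mathbb EF|^2\le\sum_j\mathbb E|\partial_jF|^2$, where $\partial_j$ differentiates with respect to $\arg w_j$.
* **Concentration** [17]. If a closed set $\mathcal T$ has measure at least $1/2$, then $\Pr[\mathrm{dist}(w,\mathcal T)^2>u]\le Ce^{-cu}$, with absolute constants.

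### A.2 The expansion and its highest orders

**Lemma 1.** *If $10\Lambda\nu^{1/4}\le1/2$, Eq. (2) holds in $L^1(Q)$, and*

$$\|L_d\|_{L^1(Q)}\le2^{-d}\exp(22\Lambda\nu^{1/4}m).$$

*Proof.* Define

$$F(z,s)=\det\big[I+(I-\hat s)\big(\hat\mu+z(\Sigma-\hat\mu)\big)\big]^{-1/2}.$$

The photon-number generating function of a Gaussian state is $\sum_nP(n)s^n=F(1,s)$ [18]. Factoring out the diagonal matrix $I+(I-\hat s)\hat\mu$ gives

$$F(z,s)=G\big(z\,w(s)\big)\prod_j\frac{1-c_j}{1-c_js_j},\qquad w_j(s)=\frac{\sqrt{c_j}\,(1-s_j)}{1-c_js_j}.$$

For a single mode, Eq. (1) gives

$$\sum_n(1-c)c^n\varphi_a(n)s^n=\frac{1-c}{1-cs}\,w(s)^a.$$

Hence the coefficient of $z^ds^n$ in $F$ is $Q(n)L_d(n)$.

Put $t=\nu^{-1/4}$. Since $\|\Sigma-\hat\mu\|\le2\Lambda\sqrt\nu$, the matrix added to $I$ in $F$ has norm at most $10\Lambda\nu^{1/4}$ whenever $|z|\le2$ and $|s_j|\le t$. So $F$ is analytic there, and $|F|\le\exp(20\Lambda\nu^{1/4}m)$.

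Cauchy's estimate now gives

$$|Q(n)L_d(n)|\le2^{-d}\,t^{-|n|}\exp(20\Lambda\nu^{1/4}m).$$

Summing over $n$ contributes $(1-1/t)^{-m}\le e^{2m/t}$, which proves the bound. Setting $z=1$ gives Eq. (2). ∎

### A.3 Bounds on interference cycles

In this section $f$ is a homogeneous polynomial, and $d$ is the degree of $p_kf$.

**Lemma 2 (two-cycles).** $\|\tfrac12p_2f\|\le(\rho^2d+C\sqrt d)\,\|f\|$.

*Proof.* We have $p_2/2=\sum_{i,j}K_{ij}w_iw_j$, where $K_{ij}$ is half the sum of $|A_{ab}|^2$ over the indices $a$ of mode $i$ and $b$ of mode $j$. The matrix $K$ is symmetric and nonnegative. By condition 1 its row sums are at most $\rho^2$, so $\|K\|\le\rho^2$. Also,

$$\|K\|_F^2\le\sum|A_{ab}|^4\le\Big(\sum|A_{ab}|^2\sum|A_{ab}|^6\Big)^{1/2}\le\sqrt{2\Lambda}.$$

Put $h_i=(Kw)_if$. A monomial of degree $d$ contains at most $d$ variables, so Cauchy–Schwarz on each coefficient gives

$$\Big\|\sum_iw_ih_i\Big\|^2\le d\sum_i\|h_i\|^2.$$

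Let $T_j$ be the adjoint of multiplication by $w_j$. For $j\ne j'$ we have $\langle w_jf,w_{j'}f\rangle=\langle T_{j'}f,T_jf\rangle$. Moreover $\sum_j\|T_jf\|^2\le d\|f\|^2$. Separating the terms with $j=j'$,

$$\sum_i\|h_i\|^2=\sum_{j,j'}(K^2)_{jj'}\langle w_jf,w_{j'}f\rangle\le\big(\|K\|_F^2+\|K\|^2d\big)\|f\|^2.$$

The two displayed inequalities prove the lemma. ∎

**Lemma 3 (cycles of fixed length).** *For each $k\ge3$ there is $C_k$ such that, for $d\le m$,*

$$\|p_kf\|\le C_k\big[\sqrt d+d\,(d/m)^{1/12}\big]\,\|f\|.$$

*Proof.* Constants here may depend on $k$. Put $P_i=A(\hat wA)^i$ for $0\le i\le k$. On the torus, $\|P_i\|\le C$.

*Step 1: the matrices $P_i$ are typically flat.* Let $E_{ab}=|A_{ab}|^2$. In the expansion of $(P_i)_{ab}$ as a sum over paths, each monomial arises from at most $2^ii!$ paths. Therefore

$$\mathbb E|(P_i)_{ab}|^2\le C\,(E^{i+1})_{ab}.$$

All row and column sums of $E$ are at most 1. Multiplication by $E$ therefore does not increase the entrywise $\ell^3$ norm, and $\sum_{a,b}(E^{i+1})_{ab}^3\le\Lambda/m$.

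Define

$$Z=m\sum_{i\le k}\sum_{a,b}|(P_i)_{ab}|^6.$$

Minkowski's inequality and hypercontractivity give $\mathbb EZ^2\le C$. Since $\|P_i\|_F^2\le Cm$, Cauchy–Schwarz also gives

$$\sum_{a,b}|(P_i)_{ab}|^4\le CZ^{1/2}.\tag{5}$$

*Step 2: the derivatives are typically small.* Write

$$p_k(w+\Delta)=p_k(w)+\sum_ag_a\Delta_a+\sum_{a,b}H_{ab}\Delta_a\Delta_b+R,$$

where $R$ contains the terms of order at least three in $\Delta$, and

$$g_a=k(P_{k-1})_{aa},\qquad H_{ab}=\frac k2\sum_{i+i'=k-2}(P_i)_{ab}(P_{i'})_{ba}.$$

Since $k\ge3$, each of $p_k$, $g$ and $H$ has positive degree and hence mean zero. Equation (5) gives $\|H\|_F^2\le CZ^{1/2}$. Applying the Poincaré inequality twice, we obtain $\mathbb E\|g\|^2\le C$ and $\mathbb E|p_k|^2\le C$.

We next bound the operator norm of $H$. The matrix $\partial_jH$ is a sum of a bounded number of terms. Up to a bounded scalar and a transposition, each term has the form

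$$\mathrm{diag}(\text{column } e\text{ of }P_i)\;P_{i''}^T\;\mathrm{diag}(\text{row } e\text{ of }P_{i'}),$$

where $e$ is an index of mode $j$. Bound the norms of the diagonal factors by $\ell^6$ norms. Hölder's inequality then gives

$$\sigma^2:=\sum_j\|\partial_jH\|^2\le Cm^{1/3}(Z/m)^{2/3}=Cm^{-1/3}Z^{2/3}.$$

The Poincaré inequality applied to $Hv$, for each fixed vector $v$, shows that $\|\mathbb EH^\dagger H\|\le\mathbb E\sigma^2$. Applied to the entries of $H^\dagger H$, it gives

$$\begin{aligned}
\mathbb E\|H\|^4&\le\mathbb E\|H^\dagger H\|_F^2\le\|\mathbb EH^\dagger H\|_F^2+4\,\mathbb E\big[\sigma^2\|H\|_F^2\big]\\
&\le\mathbb E\sigma^2\;\mathbb E\|H\|_F^2+4\,\mathbb E\big[\sigma^2\|H\|_F^2\big]\le Cm^{-1/3}.
\end{aligned}$$

By Markov's inequality, there is a closed set $\mathcal T$ of measure at least $1/2$ on which

$$|p_k|,\ \|g\|,\ Z\le C,\qquad\|H\|\le Cm^{-1/12}.$$

*Step 3: the remainder.* Write an arbitrary point of the torus as $w+\Delta$, where $w$ is a nearest point of $\mathcal T$. Put $X=\|\Delta\|^2$, and note that $|\Delta_a|\le2$.

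Group the terms of $R$ by the positions of their first three factors $\hat\Delta$. This expresses $R$ as a bounded number of traces

$$\mathrm{tr}\big(\hat\Delta P_i\hat\Delta\,Y\hat\Delta Y'\big),$$

where $P_i$ is evaluated at $w$ and $\|Y\|,\|Y'\|\le C$. Each trace has modulus at most $C\|\hat\Delta P_i\hat\Delta\|_F\sqrt X$.

For $t>0$, split the matrix with entries $|(P_i)_{ab}|^2$ according to whether an entry exceeds $t/m$. The part above the threshold has squared Frobenius norm at most $Z/t$. Using $\sum_a|\Delta_a|^4\le8X$, we obtain

$$\|\hat\Delta P_i\hat\Delta\|_F^2=\sum_{a,b}|\Delta_a|^2|(P_i)_{ab}|^2|\Delta_b|^2\le C\big(tX^2/m+t^{-1/2}X\big).$$

If $X>0$, choose $t=(m/X)^{2/3}$. This gives $|R|\le C(X/m)^{1/6}X$. Consequently, everywhere on the torus,

$$|p_k|\le C\big(1+X^{1/2}+m^{-1/12}X+m^{-1/6}X^{7/6}\big).\tag{6}$$

*Step 4: integration against $|f|^2$.* Normalize $\|f\|=1$, and let $\Pr_f$ denote probability with density $|f|^2$. Cauchy–Schwarz, hypercontractivity and concentration give

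$$\Pr\nolimits_f[X>u]\le\|f\|_{L^4}^2\Pr[X>u]^{1/2}\le C\,2^de^{-cu/2}.$$

Hence $\mathbb E_fX^q\le Cd^q$ for $0<q\le3$. Taking the $L^2(\Pr_f)$ norm of Eq. (6) proves the lemma. ∎

The next lemma is stated for weighted norms $\|f\|_\kappa^2=\sum\kappa_\ell|f_\ell|^2$, because the weights are needed in Section A.5.

**Lemma 4 (cycles of any length).** *Let $d\le\theta m$ and $h=\Lambda(d+\ln m)^2/m$. Suppose that positive weights satisfy*

$$\kappa_{\ell+e_j}/\kappa_\ell\le\tau_0+\tau_1\mathbf 1[\ell_j>0]\qquad(|\ell|<d).$$

*Then*

$$\|p_kf\|_\kappa^2\le2h\,(m\tau_0+d\tau_1)\,(\tau_0\rho^2+\tau_1h)^{k-1}\,\|f\|_\kappa^2.$$

*Proof.* For each index $b$ of $A$, define vectors of polynomials by

$$v_b^1=\hat we_bf,\qquad v_b^{i+1}=\hat wAv_b^i.$$

Then $p_kf=\sum_b(Av_b^k)_b$.

Let $v_b^i(\ell)$ be the coefficient vector of $w^\ell$, and let $S$ be the support of $\ell$, so that $|S|\le d$. Each component $a$ of $v_b^i$ is divisible by $w_a$, so $v_b^i(\ell)$ is supported on the modes in $S$. Every component is also divisible by $w_b$, so $v_b^i(\ell)=0$ unless the mode of $b$ lies in $S$.

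Conditions 1 and 2 now give

$$\|v_b^{i+1}\|_\kappa^2\le\sum_\ell\kappa_\ell\Big(\tau_0\|Av_b^i(\ell)\|^2+\tau_1\|A_Sv_b^i(\ell)\|^2\Big)\le(\tau_0\rho^2+\tau_1h)\,\|v_b^i\|_\kappa^2.$$

At the first step,

$$\sum_b\|v_b^1\|_\kappa^2\le2(m\tau_0+d\tau_1)\|f\|_\kappa^2.$$

At the last step, both indices of $A$ belong to modes in $S$, so

$$|(p_kf)_\ell|^2\le\|A_S\|_F^2\sum_b\|v_b^k(\ell)\|^2\le h\sum_b\|v_b^k(\ell)\|^2.$$

Multiply by $\kappa_\ell$, sum over $\ell$, and combine the three estimates. ∎

With unit weights we may take $\tau_0=1$ and $\tau_1=0$. This gives

$$\|p_kf\|\le\sqrt{2\Lambda}\,(d+\ln m)\,\rho^{k-1}\|f\|.\tag{7}$$

### A.4 Proof of Eq. (4)

Put $\rho_1=(1+\rho)/2$, $y_d=\|G_d\|/\rho_1^d$ and $3\zeta=1-(\rho/\rho_1)^2>0$. Fix a cutoff $k_0$ and let $\delta\le\min(\theta,1)$.

In Eq. (3), use Lemma 2 for $k=2$, Lemma 3 for $3\le k\le k_0$, and Eq. (7) for $k>k_0$. For $d\le\delta m$ this gives

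$$d\,y_d\le\Big[(1-3\zeta)d+C(k_0)\big(\sqrt d+\delta^{1/12}d\big)+\epsilon(k_0)(d+\ln m)\Big]\max_{i<d}y_i.$$

Here $\epsilon(k_0)$ is a constant times $\sum_{k>k_0}(\rho/\rho_1)^k$, which tends to zero as $k_0$ grows.

First choose $k_0$ so that $\epsilon(k_0)\le\zeta$. Then choose $\delta$ so that $C(k_0)\delta^{1/12}\le\zeta$. Since $C(k_0)\sqrt d\le\zeta d/2+C$, the bracket is at most $(1-\zeta/2)d+C\ln m$.

There is therefore an integer $J=O(\ln m)$ such that

$$y_d\le\max_{i<d}y_i\quad(d>J),\qquad y_d\le(1+J/d)\max_{i<d}y_i\quad(d\le J).$$

As $y_0=1$, it follows that $y_d\le\binom{2J}{J}\le m^C$. This is Eq. (4). ∎

The constant $\delta$ does not depend on $\nu$. We now fix $\nu$ so small that Lemma 1 applies and $22\Lambda\nu^{1/4}\le(\delta\ln2)/2$. Then

$$\sum_{d>\delta m}\|L_d\|_{L^1(Q)}\le2\cdot2^{-\delta m/2}.\tag{8}$$

### A.5 The random evaluation points

Let $D=\lceil C_0\ln m\rceil$ for a fixed $C_0$. Constants in this section may depend on $C_0$.

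Consider one mode with count $n$. Put $R(0)=1$, and $R(n)=8n/\sqrt c$ for $n\ge1$. We claim that

$$\sum_{a\ge1}|\varphi_a(n)|R(n)^{-a}\le\frac12.$$

For $n=0$ the sum is $\sqrt c/(1-\sqrt c)\le1/2$. For $n\ge1$, Eq. (1) bounds it by

$$\Big(1+\frac1{8n}\Big)^n\Big(1-\frac c{8n}\Big)^{-n-1}-1\le e^{1/8+1/18}-1<\frac12.$$

We may therefore draw $\xi=R(n)\,\omega$, where $\omega$ is a $(2D+1)$-th root of unity chosen with probability

$$\frac1{2D+1}\Big[1+2\,\mathrm{Re}\sum_{a=1}^D\varphi_a(n)R(n)^{-a}\omega^{-a}\Big].$$

Fourier orthogonality gives $\mathbb E[\xi^a\mid n]=\varphi_a(n)$ for $1\le a\le D$. Drawing the modes independently, we get

$$\mathbb E[G_{\le D}(\xi)\mid n]=L_{\le D}(n):=\sum_{d\le D}L_d(n).$$

**Lemma 5.** *When $n$ is drawn from $Q$, we have $\mathbb E|G_{\le D}(\xi)|^2\le m^C$.*

*Proof.* The $\xi_j$ are now independent, and $\mathbb E\xi_j^a=0$ for $1\le a\le D$. Using $n^{2a}\le(2a)!\,e^n$ and $c\le1/9$,

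$$\mathbb E|\xi|^{2a}\le1+\sum_{n\ge1}c^{n-a}(8n)^{2a}\le5\cdot64^a(2a)!\,c^{1-a}.$$

Put $\kappa_0=1$, and $\kappa_a=640^a(2a)!\,c^{1-a}$ for $a\ge1$. For a polynomial in one variable of degree at most $D$,

$$\mathbb E\Big|\sum_af_a\xi^a\Big|^2\le|f_0|^2+\sum_{a\ge1}2^a|f_a|^2\,\mathbb E|\xi|^{2a}\le\sum_a\kappa_a|f_a|^2.$$

This is an inequality between positive semidefinite Gram matrices, so it is preserved under tensor products. With the product weights $\kappa_\ell$, we obtain

$$\mathbb E|G_{\le D}(\xi)|^2\le\sum_{d\le D}\|G_d\|_\kappa^2.$$

For $d\le D$, these weights satisfy Lemma 4 with $\tau_0=1280$ and $\tau_1=2560D^2/\min_jc_j$. The lower bound in condition 3 gives $\tau_1\le Cm/(\ln m)^2$. Hence $\tau_1h\le C$ and $d\tau_1\le Cm$, and Lemma 4 yields

$$\|p_kf\|_\kappa\le C_1^k\,(d+\ln m)\,\|f\|_\kappa$$

for some constant $C_1$.

By Eq. (3), the numbers $x_d=\|G_d\|_\kappa/(2C_1)^d$ satisfy $d\,x_d\le(d+\ln m)\max_{i<d}x_i$. Thus

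$$x_d\le\prod_{i\le d}\Big(1+\frac{\ln m}{i}\Big)\le2^{d+\lceil\ln m\rceil}.$$

Since $D=O(\ln m)$, the lemma follows. ∎

### A.6 Proof of the theorem

Put $L^\flat=\sum_{d\le\delta m}L_d$. By Eq. (4),

$$\|L^\flat\|_{L^2(Q)}\le m^C,\qquad\|L^\flat-L_{\le D}\|_{L^2(Q)}\le m^C\rho_1^D,$$

where $C$ does not depend on $D$.

Clipping to $[0,B]$ is 1-Lipschitz. Also $L\ge0$, and $(L-B)_+\le|L-L^\flat|+|L^\flat|^2/B$. Combining these facts with Eq. (8) and Lemma 5, and averaging over $n\sim Q$ and the evaluation points,

$$\mathbb E|L-\tilde L|\le4\cdot2^{-\delta m/2}+\frac{m^{2C}}B+m^C\rho_1^D+\frac{m^{C'}}{\sqrt T}.\tag{9}$$

Choose $D=O(\ln m)$ first, and then polynomially large $B$ and $T$, so that the right side is at most $\varepsilon=m^{-\gamma}/2$.

An accepted sample has distribution proportional to $Q(n)\,\mathbb E[\tilde L\mid n]$. By Eq. (9), this nonnegative measure is within $\ell^1$ distance $\varepsilon$ of $P$. After normalization it is within total variation distance $\varepsilon$ of $P$.

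Each trial succeeds with probability at least $(1-\varepsilon)/B$. Stopping after $O(B\ln m)$ trials therefore adds at most $\varepsilon$ to the error. Each trial needs $O(TDm^3)$ arithmetic operations, which completes the proof. ∎

### A.7 Proof of Corollary 3

Put $s=\sinh r$, $W=\mathrm{diag}(\sinh r_j)/s$ and $\tau=\mathrm{tr}\,W^2/m\ge\beta$. Then

$$N=\eta s^2\,UW^2U^\dagger,\qquad M=\eta s\cosh r\;UW'U^T,$$

where $W'$ is diagonal and $0\le W'\le W\le I$.

Fix a small $\epsilon>0$. We use concentration on the sphere together with the standard net argument for restricted isometries [19]. It gives $\theta(\epsilon,\beta)>0$ such that, with probability $1-e^{-cm}$,

$$(1-\epsilon)\sqrt\tau\,\|u\|\le\|WU^\dagger u\|\le(1+\epsilon)\sqrt\tau\,\|u\|$$

for every $u$ with at most $\theta m$ nonzero entries. Taking $u=e_j$ gives

$$\eta s^2\tau(1-\epsilon)^2\le\mu_j\le\eta s^2.$$

On sparse vectors, the $M$ blocks of $A$ therefore have norm at most $\sqrt{\eta_0}\cosh r\,(1+\epsilon)/(1-\epsilon)$. The $N$ blocks have operator norm $O(s/\sqrt\beta)$, and $\|A\|=O(\beta^{-1/2})$. For small $\epsilon$ and $r_0$, condition 1 holds with $\rho=(1+\sqrt{\eta_0})/2$.

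Each entry of $A$ is bounded by $C(\beta)$ times an entry of $Y$, where $Y$ is either $UW'U^T$ or the off-diagonal part of $UW^2U^\dagger$. Both matrices have mean zero and are 2-Lipschitz in $U$ for the Frobenius norm. A 1-Lipschitz function of a Haar unitary deviates from its mean by more than $t$ with probability at most $2e^{-cmt^2}$ [20].

It follows that $\mathbb E|Y_{ij}|^2\le C/m$ and $\mathbb E|Y_{ij}|^6\le C/m^3$. The entrywise $\ell^6$ norm of $Y$ is Lipschitz and has mean $O(m^{-1/6})$. The first flatness bound therefore holds with probability $1-O(1/m)$.

Similarly, $\|Y_S\|_F$ has mean $O(|S|/\sqrt m)$. It exceeds its mean by $C\sqrt{|S|\ln m/m}$ with probability at most $m^{-2|S|}$. A union bound over $S$ gives the second flatness bound.

The constants $\rho$, $\theta$ and $\Lambda$ remain valid when $r_0$ is decreased. We may thus take $\sinh^2r_0\le\nu$, which gives condition 3 for large $m$. ∎
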